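\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{property}{Property}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\aO}{\tilde O}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Refine}{\textnormal{\textsc{Refine}}}
\newcommand{\Fast}{\textnormal{\textsc{FastRefine}}}
\newcommand{\Match}{\textnormal{\textsc{Match}}}
\newcommand{\Blocks}{\textnormal{\textsc{Blocks}}}

\title{Low-Crossing Matchings and Partitions via Greedy Refinement}
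\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Consider a set system with $n$ points, $m$ ranges and dual shatter function $O(k^d)$. Csik\'os and Mustafa recently showed that a perfect matching with crossing number $\aO(n^{1-1/d})$ can be found in expected time $\aO(mn+n^2)$, and they extended this to balanced partitions. Their proof couples two evolving probability distributions and relies on a martingale inequality.

We give a short proof that uses no weights. We scan the ranges once, and we split the cells of a partition by any range that is far from being a union of cells. A point can fall on the smaller side of its cell only $\log n$ times, so there are few splits and hence few cells. Pairing points arbitrarily inside the cells then matches half of them with few crossings. The resulting algorithm is deterministic and runs in time $O(mn)$.

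Adding a sampling test gives the full trade-off of Csik\'os and Mustafa for balanced partitions. It also gives matchings with expected crossing number $\aO(n^{1-1/d})$ in expected time $\aO((m+n)n^{1/d})$.
\end{abstract}

\section{Introduction}

Throughout, $X$ is a set of $n\ge2$ \emph{points} and $\cS$ is a family of $m\ge1$ subsets of $X$, called \emph{ranges}. A range \emph{crosses} a set $P\subseteq X$ if it contains some but not all points of $P$. The \emph{crossing number} of a family of sets is the largest number of its members crossed by one range. We want partitions of $X$ with small crossing number. A \emph{perfect matching} is a partition into pairs, with one point left over when $n$ is odd. A \emph{balanced $t$-partition} has $t$ parts, each of size $\lfloor n/t\rfloor$ or $\lceil n/t\rceil$.

\begin{definition*}[dual shatter function]
Any $k$ ranges divide $X$ into classes, two points being in the same class when none of these ranges separates them. The largest number of classes obtainable from $k$ ranges of $\cS$ is denoted by $\pi^*_\cS(k)$.
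\end{definition*}

Welzl~\cite{Wel88} and Chazelle and Welzl~\cite{CW89} constructed low-crossing matchings by iterative reweighting. Combined with Haussler's packing lemma~\cite{Hau95}, their method gives crossing number $O(n^{1-1/d}+\log m)$ whenever $\pi^*_\cS(k)=O(k^d)$. Later algorithms used linear programming with randomized rounding~\cite{HP09}, or weights on both ranges and edges~\cite{CM21}. The latter takes expected time $\aO(mn^{2/d}+n^{2+2/d})$. Dreier and Kuske~\cite{DK26} avoid weights and obtain near-linear time, but they also assume a bound on the primal shatter function, and their crossing number is near-optimal only for $d=1$. The subject of this paper is the following recent result.

\begin{thmx}[Csik\'os and Mustafa~\cite{CM26}]\label{thm:CM}
Suppose that $\pi^*_\cS(k)=O(k^d)$.
\begin{enumerate}
\item[(i)] A perfect matching with crossing number $\aO(n^{1-1/d})$ can be computed in expected time $\aO(mn+n^2)$.
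\item[(ii)] For every integer $2\le t\le n/2$ and every $p\in(0,1)$, a balanced $t$-partition with expected crossing number
\[
O\Big(\max\{t^{1-1/d},\log t\}\cdot\Big(\frac{\ln(mt)}{p}+\frac nt\ln n\Big)\Big)
\]
can be computed in expected time $O(mnp+nt+mt)$.
\item[(iii)] For the same $t$, expected crossing number $O(nt^{-1/d}\ln(mn))$ can be achieved in expected time $O(t(m+n))$.
\end{enumerate}
\end{thmx}

We prove all three parts from scratch. The setting is as follows.

\begin{description}
\item[Input model.] As in~\cite{CM26}, we are given lists of the points and of the ranges, and testing whether $x\in S$ takes constant time. So does drawing a uniformly random index.
\item[Conventions.] We fix real constants $c,d\ge1$ such that $\pi^*_\cS(k)\le ck^d$ for all $1\le k\le m$. Constants in $O(\cdot)$ may depend on $c$ and $d$, and $\aO(\cdot)$ also hides powers of $\log(mn)$. We write $\log$ for the binary logarithm.
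\end{description}

\section{Our Results}

The first result is part (i) of Theorem~\ref{thm:CM}, with no randomness and a smaller running time.

\begin{theorem}\label{thm:matching}
If $\pi^*_\cS(k)=O(k^d)$, then the deterministic algorithm \Match{} computes, in time $O(mn)$, a perfect matching with crossing number
\[
O\big(\max\{n^{1-1/d},\log n\}\cdot\log n\big).
\]
\end{theorem}

The proof consists of two counting observations and one geometric series. It needs no reweighting, packing lemma, $\varepsilon$-nets or duality.

Parts (ii) and (iii) allow less time than is needed to read all $mn$ incidences. For these we estimate one quantity by sampling, and the analysis gains one binomial tail bound.

\begin{theorem}\label{thm:partition}
Suppose that $\pi^*_\cS(k)=O(k^d)$. Let $2\le t\le n/2$ be an integer and let $D\ge n/t$. Then \Blocks$(t,D)$ computes a balanced $t$-partition with expected crossing number
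\[
O\Big(\max\{t^{1-1/d},\log t\}\cdot\frac nt\log n+D\Big)
\]
in expected time $O\big(n+\frac nD\,(m\ln(mt)+n\log n)\big)$.
\end{theorem}

For $d=1$, a finer count saves a logarithm.

\begin{proposition}\label{prop:linear}
If $d=1$, then the crossing number bounds of Theorems~\ref{thm:matching} and~\ref{thm:partition} can be improved to $O(\log n)$ and $O(\frac nt\log t+D)$ respectively, with the same running times.
\end{proposition}

\noindent\textbf{Remarks.}
\begin{itemize}
\item To obtain Theorem~\ref{thm:CM}(ii), take $D=\frac{\ln(mt)}p+\frac nt\log n$ in Theorem~\ref{thm:partition}. The expected time is then $O(mnp+nt)$, and the crossing number is within the stated bound.
\item For $d>1$, part (iii) is the case $p=t/n$ of part (ii). For $d=1$ this substitution leaves an extra factor $\log t$, but Proposition~\ref{prop:linear} with the same $D$ gives (iii) as stated. This is the only use of the proposition in deriving Theorem~\ref{thm:CM}.
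\item Like the algorithm of~\cite{CM26}, \Blocks{} does not need to know $c$ or $d$. The algorithm \Match{} uses them to set a threshold.
\end{itemize}

\subsection{Algorithmic Consequences}

The crossing number of a spanning path of $X$ is that of its set of edges.

\begin{corollary}\label{cor:path}
Suppose that $\pi^*_\cS(k)=O(k^d)$. A perfect matching and a spanning path with crossing number $\aO(n^{1-1/d})$ can be computed deterministically in time $O(mn)$. The same crossing number can be achieved in expectation in expected time $\aO((m+n)n^{1/d})$.
\end{corollary}

For $d>1$ and $m=O(n)$, the second running time is subquadratic. The subquadratic algorithm of~\cite{CM26} loses a factor $n^{\delta}$ in the crossing number, for some $\delta>0$.

\medskip\noindent\textbf{Organisation.} Section~\ref{sec:algorithm} describes the algorithms. Sections~\ref{sec:matching} and~\ref{sec:partition} prove Theorems~\ref{thm:matching} and~\ref{thm:partition}. Proposition~\ref{prop:linear} and Corollary~\ref{cor:path} are proved in the Appendix.

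\section{The Algorithm}\label{sec:algorithm}

We choose a few ranges and form the parts inside the cells of their Venn diagram. Two earlier algorithms are closest to ours.

\begin{description}
\item[Csik\'os and Mustafa~\cite{CM26}] alternately draw a range according to exponential weights and a random part inside a cell. From them we take the use of Venn cells, counted by the dual shatter function. In their subquadratic algorithm they also observe that a range $S$ crosses at most $\min\{|C\cap S|,|C\setminus S|\}$ parts of any partition of a set $C$, and they use sampling to discard ranges for which this number is small.

\item[Dreier and Kuske~\cite{DK26}] choose one representative range for each trace on a random set of points. Every range is then close to a representative, so they can contract the Venn cells of the representatives and repeat on about half as many points. Our rounds have a similar shape. Their count of the representatives needs the primal shatter function.
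\end{description}

What is new here is to choose the ranges greedily, in a single pass, and to count them with the ``smaller half'' argument of Hopcroft~\cite{Hop71}. Refining a partition as long as some set violates it is familiar from regularity lemmas, for instance~\cite{FK99}. Recursing on the leftover points is standard in this area~\cite{CW89,HP09}.

Let $\cC$ be a partition of a set $Y\subseteq X$ into nonempty \emph{cells}, and let $S$ be a range. In each cell $C$, take the smaller of the sets $C\cap S$ and $C\setminus S$, or either one in case of a tie. We call the points of these sets the \emph{minority points} of $S$. Their number is
\[
\rho(S,\cC)=\sum_{C\in\cC}\min\{|C\cap S|,\ |C\setminus S|\}.
\]
A \emph{split} of $\cC$ by $S$ replaces every cell $C$ by the nonempty sets among $C\cap S$ and $C\setminus S$. After this split, $\rho(S,\cC)=0$.

We store $Y$ in an array, cell by cell, and each entry records where its cell begins and ends. Computing $\rho(S,\cC)$ and splitting by $S$ then take time $O(|Y|)$.

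\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\Refine$(Y,\Delta)$}
$\cC\leftarrow\{Y\}$\;
\ForEach{$S\in\cS$}{
  \lIf{$\rho(S,\cC)>\Delta$}{split $\cC$ by $S$}
}
\Return $\cC$\;
\end{algorithm}

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\Match}
$Y\leftarrow X$\;
\While{$|Y|\ge2$}{
  $\cC\leftarrow\Refine\big(Y,\ (2c)^{1/d}\,|Y|^{1-1/d}\log n\big)$\;
  in each cell $C\in\cC$, output $\lfloor|C|/2\rfloor$ arbitrary disjoint pairs\;
  $Y\leftarrow$ the points that are still unmatched\;
}
\end{algorithm}

\paragraph*{Algorithm for general partitions}

To save time, we compute $\rho(S,\cC)$ only when a random sample suggests that it is large. Put $\lambda=3\ln(mt)$. To \emph{test} $S$, draw $s=\lceil\lambda|Y|/\Delta\rceil$ independent pairs $(x,y)$, where $x$ is uniform in $Y$ and $y$ is uniform in the current cell of $x$. The range \emph{passes} if it crosses at least $8\lambda$ of these pairs, counted with multiplicity. A test takes time $O(s)$.

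The procedure \Fast$(Y,\Delta)$ returns $\{Y\}$ at once if $\Delta\ge|Y|$. Otherwise it runs \Refine$(Y,\Delta)$, except that it tests each range when its turn comes and skips it unless it passes.

In \Blocks, the variable $u$ is the number of parts still to be produced. The threshold $\Delta$ is found by doubling. Its initial value is chosen so that both the thresholds and the sample sizes sum geometrically over the rounds.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\Blocks$(t,D)$}
$Y\leftarrow X$, \ $u\leftarrow t$\;
\While{$u>0$}{
  $\Delta\leftarrow D\sqrt{|Y|/n}$, \ $\cC\leftarrow\Fast(Y,\Delta)$\;
  \While{$|\cC|>\lceil u/2\rceil$}{
    $\Delta\leftarrow2\Delta$, \ $\cC\leftarrow\Fast(Y,\Delta)$\;
  }
  list $Y$ cell by cell, and cut the list into $u$ blocks of size $\lfloor n/t\rfloor$ or $\lceil n/t\rceil$\;
  output the blocks that lie inside a single cell\;
  $Y\leftarrow$ the union of the other blocks, \ $u\leftarrow$ their number\;
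}
\end{algorithm}

The list can always be cut as required, because $Y$ is always a disjoint union of $u$ sets of the allowed sizes.

\section{Proof of Theorem~\ref{thm:matching}}\label{sec:matching}

We use two properties of \Refine$(Y,\Delta)$. Both hold in every set system, and they are proved at the end of this section.

\begin{property}\label{prop:cross}
Suppose that $\rho(S,\cC)\le r$ at some moment of the run. If $P_1,\dots,P_\ell$ are disjoint sets, each inside a cell of the returned partition, then $S$ crosses at most $r$ of them.
\end{property}

\begin{property}\label{prop:splits}
The number of splits is at most $|Y|\log n/\Delta$.
\end{property}

The dual shatter function turns the second property into a bound on the number of cells.

\begin{lemma}\label{lem:cells}
If $u>0$ and $\Delta\ge(2c/u)^{1/d}\,|Y|\log n$, then \Refine$(Y,\Delta)$ returns at most $\max\{1,u/2\}$ cells.
\end{lemma}

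\begin{proof}
By Property~\ref{prop:splits}, the number $k$ of splits is at most $(u/(2c))^{1/d}$. If $k=0$, there is one cell. Otherwise the cells are the classes of $k$ ranges, restricted to $Y$, so there are at most $ck^d\le u/2$ of them.
\end{proof}

We now analyse \Match. Number the iterations of its loop $j=0,1,\dots$, and call them \emph{rounds}.

\begin{description}
\item[Bounding the number of rounds.]
By Lemma~\ref{lem:cells} with $u=|Y|\ge2$, a round has at most $|Y|/2$ cells. Each cell leaves at most one point unmatched. Hence $|Y|\le n/2^j$ in round $j$, and $j\le\log n$.

\item[Bounding the crossing number.]
Just after \Refine{} has processed a range $S$, we have $\rho(S,\cC)\le\Delta$: either this held already, or the split made it zero. By Property~\ref{prop:cross}, $S$ crosses at most $\Delta$ pairs of that round. The crossing number of the matching is therefore at most
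\[
(2c)^{1/d}\log n\sum_{0\le j\le\log n}\Big(\frac n{2^j}\Big)^{1-1/d}
=O\big(\max\{n^{1-1/d},\log n\}\cdot\log n\big),
\]
since the sum is geometric for $d>1$ and has $O(\log n)$ terms equal to $1$ for $d=1$.

\item[Running time.]
Round $j$ takes time $O(m|Y|)=O(mn/2^j)$, so the total is $O(mn)$. \qed
\end{description}

\subsection{Proof of Property~\ref{prop:cross}}

Let $\cC$ be the partition at the given moment. Cells are only ever subdivided, so each $P_i$ lies inside a cell $C\in\cC$. If $S$ crosses $P_i$, then $P_i$ meets both $C\cap S$ and $C\setminus S$, so it contains a minority point. The sets $P_i$ are disjoint, and there are at most $r$ minority points. \qed

\subsection{Proof of Property~\ref{prop:splits}}

At each split, give a token to every minority point. Each split hands out more than $\Delta$ tokens. Whenever a point receives a token, its cell shrinks to at most half its size, so no point receives more than $\log|Y|\le\log n$ tokens. Hence at most $|Y|\log n$ tokens are handed out in total. \qed

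\section{Proof of Theorem~\ref{thm:partition}}\label{sec:partition}

The proofs of Properties~\ref{prop:cross} and~\ref{prop:splits} and of Lemma~\ref{lem:cells} are unaffected when ranges are skipped. They therefore apply to every run of \Fast, whatever the random choices. We need one more property, proved at the end of this section.

\begin{property}\label{prop:test}
Fix a partition $\cC$ of $Y$, a range $S$ and a threshold $\Delta<|Y|$. If $\rho(S,\cC)\le\Delta$, then $S$ passes the test with probability at most $(mt)^{-3}$. If $\rho(S,\cC)\ge16\Delta$, then $S$ fails the test with probability at most $(mt)^{-3}$.
\end{property}

The rounds $j=0,1,\dots$ are now the iterations of the outer loop of \Blocks. Let $Y_j$ and $u_j$ be the values of $Y$ and $u$ at the start of round $j$, and let $\Delta_j$ be the last threshold used in it.

\begin{description}
\item[Bounding the number of rounds.]
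A block that is not output contains one of the $|\cC|-1$ boundaries between consecutive cells in the list. Thus $u_{j+1}\le\lceil u_j/2\rceil-1<u_j/2$. It follows that $u_j\le t/2^j$ and $j\le\log t$, and the output is a balanced $t$-partition. Moreover,
\begin{equation}\label{eq:sizes}
|Y_j|\le\frac{2n}t\,u_j\le\frac{2n}{2^j},
\qquad\text{and so}\qquad
\sum_j\sqrt{|Y_j|/n}\le5.
\end{equation}

\item[Bounding the thresholds.]
By Lemma~\ref{lem:cells}, the doubling stops at the latest when $\Delta\ge(2c/u_j)^{1/d}|Y_j|\log n$. Hence
\[
\Delta_j\le D\sqrt{|Y_j|/n}+2\Big(\frac{2c}{u_j}\Big)^{1/d}|Y_j|\log n
\le D\sqrt{|Y_j|/n}+4(2c)^{1/d}\Big(\frac t{2^j}\Big)^{1-1/d}\frac nt\log n .
\]
Summing over $j$ and using~\eqref{eq:sizes}, we find that in every run
\begin{equation}\label{eq:thresholds}
\sum_j\Delta_j=O\Big(D+\max\{t^{1-1/d},\log t\}\cdot\frac nt\log n\Big).
\end{equation}

\item[Bounding the crossing number.]
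Each round starts with $|Y|/\Delta\le n/D\le t$, so at most $\lceil\log t\rceil\le t$ of its calls have $\Delta<|Y|$. There are at most $t$ rounds, and hence at most $mt^2$ tests. Apply Property~\ref{prop:test} to each test, conditionally on the past. With probability at least $1-1/t$, no range fails a test while $\rho(S,\cC)\ge16\Delta$.

In that event, every range satisfies $\rho(S,\cC)\le16\Delta$ just after its turn, in every call with $\Delta<|Y|$. In a call with $\Delta\ge|Y|$ this inequality is trivial. By Property~\ref{prop:cross}, the crossing number is then at most $16\sum_j\Delta_j$, which is bounded by~\eqref{eq:thresholds}. The crossing number never exceeds $t$, so the complementary event adds at most $1$ to its expectation.

\item[Running time.]
Consider a call with $\Delta<|Y|$. Its tests take time $O(m\lambda|Y|/\Delta)$. Its initialization, and each range that passes, take time $O(|Y|)$. At most $|Y|\log n/\Delta$ ranges pass and cause a split, by Property~\ref{prop:splits}. The expected number that pass without causing a split is at most $m(mt)^{-3}\le1$, by Property~\ref{prop:test}. Conditionally on the past, the call therefore takes expected time
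\[
O\Big((m\lambda+n\log n)\cdot\frac{|Y|}{\Delta}\Big).
\]
Since $\Delta$ doubles, the ratios $|Y|/\Delta$ in round $j$ sum to at most $\frac{2n}D\sqrt{|Y_j|/n}$. By~\eqref{eq:sizes}, they sum to at most $10n/D$ over all rounds. The rest of round $j$, including at most one call with $\Delta\ge|Y|$, takes time $O(|Y_j|)$. The total expected time is $O\big(n+\frac nD(m\lambda+n\log n)\big)$. \qed
\end{description}

\subsection{Proof of Property~\ref{prop:test}}

Write $\rho=\rho(S,\cC)$. A sampled pair is crossed by $S$ with probability
\[
q=\frac2{|Y|}\sum_{C\in\cC}\frac{|C\cap S|\cdot|C\setminus S|}{|C|}.
\]
The larger side of a cell $C$ has between $|C|/2$ and $|C|$ points, so $\rho/|Y|\le q\le2\rho/|Y|$. Since $\lambda|Y|/\Delta\ge1$, we also have $\lambda|Y|/\Delta\le s\le2\lambda|Y|/\Delta$. Therefore
\[
\lambda\rho/\Delta\le sq\le4\lambda\rho/\Delta .
\]
The number $Z$ of crossed pairs is binomial, so $\EE[2^Z]=(1+q)^s\le e^{sq}$ and $\EE[2^{-Z}]=(1-q/2)^s\le e^{-sq/2}$. Markov's inequality gives
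\begin{align*}
\PP[Z\ge8\lambda]&\le2^{-8\lambda}e^{4\lambda} &&\text{if }\rho\le\Delta,\\
\PP[Z<8\lambda]&\le2^{8\lambda}e^{-8\lambda} &&\text{if }\rho\ge16\Delta.
\end{align*}
As $5<8\ln2<7$, both bounds are at most $e^{-\lambda}=(mt)^{-3}$. \qed

\begin{thebibliography}{9}

\bibitem{CW89}
B.~Chazelle and E.~Welzl.
Quasi-optimal range searching in spaces of finite VC-dimension.
\emph{Discrete \& Computational Geometry}, 4:467--489, 1989.

\bibitem{CM21}
M.~Csik\'os and N.~H. Mustafa.
Escaping the curse of spatial partitioning: matchings with low crossing numbers and their applications.
In \emph{Proc.\ 37th Symposium on Computational Geometry}, 2021.

\bibitem{CM26}
M.~Csik\'os and N.~H. Mustafa.
Low-crossing spanning paths via quasi-uniform sampling and their applications.
arXiv:2610.32806, 2026.

\bibitem{DK26}
J.~Dreier and C.~Kuske.
Near-linear time computation of Welzl orders on graphs with linear neighborhood complexity.
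arXiv:2602.14625, 2026.

\bibitem{FK99}
A.~Frieze and R.~Kannan.
Quick approximation to matrices and applications.
\emph{Combinatorica}, 19:175--220, 1999.

\bibitem{HP09}
S.~Har-Peled.
Approximating spanning trees with low crossing number.
arXiv:0907.1131, 2009.

\bibitem{Hau95}
D.~Haussler.
Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension.
\emph{Journal of Combinatorial Theory, Series A}, 69:217--232, 1995.

\bibitem{Hop71}
J.~Hopcroft.
An $n\log n$ algorithm for minimizing states in a finite automaton.
In \emph{Theory of Machines and Computations}, pages 189--196. Academic Press, 1971.

\bibitem{Wel88}
E.~Welzl.
Partition trees for triangle counting and other range searching problems.
In \emph{Proc.\ 4th Symposium on Computational Geometry}, pages 23--33, 1988.

\end{thebibliography}

\appendix

\section{Proof of Proposition~\ref{prop:linear}}

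We show that for $d=1$, the factor $\log n$ in Property~\ref{prop:splits} can be replaced by the constant $2\ln(2c)$.

Suppose that a run of \Refine{} or \Fast{} makes $k\ge1$ splits and ends with $N\le ck$ cells. Call the division of one cell into two nonempty pieces a \emph{cut}, and define its \emph{size} as that of the smaller piece. There are $N-1$ cuts, with sizes $a_1\ge\dots\ge a_{N-1}$. The sizes of the cuts made by any one split sum to more than $\Delta$.

Fix $i$. The nonnegative quantity $\sum_{C\in\cC}\max\{|C|-a_i,0\}$ starts at $|Y|-a_i$ and never increases. It drops by $a_i$ at each cut of size at least $a_i$, and there are at least $i$ such cuts. Hence $a_i\le|Y|/(i+1)$.

Let $h=\lfloor k/2\rfloor$. At least $k/2$ splits contain none of the $h$ largest cuts, so
\[
\frac{k\Delta}2\le\sum_{i=h+1}^{N-1}\frac{|Y|}{i+1}\le|Y|\ln\frac N{h+1}\le|Y|\ln(2c).
\]
Thus $k\le2\ln(2c)\,|Y|/\Delta$, as claimed.

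Lemma~\ref{lem:cells} now holds with $2\ln(2c)$ in place of $\log n$. In \Match{} we may therefore use the constant threshold $4c\ln(2c)$, and the crossing number becomes $O(\log n)$. In \Blocks, which is unchanged, we get $\Delta_j\le D\sqrt{|Y_j|/n}+O(n/t)$, so the right-hand side of~\eqref{eq:thresholds} becomes $O(D+\frac nt\log t)$. The rest of both proofs is the same. \qed

\section{Proof of Corollary~\ref{cor:path}}

For matchings, the deterministic bound is Theorem~\ref{thm:matching}. For the randomized bound we may assume $n\ge4$. Apply Theorem~\ref{thm:partition} with $t=\lfloor n/2\rfloor$ and $D=3n^{1-1/d}\ge n/t$. If $n$ is odd, remove one point from the only part of size three.

For paths we use the standard reduction, which also appears in~\cite{CM26}. Start with $n$ one-point paths. While there are $r\ge2$ paths, choose one endpoint of each, compute a perfect matching of these $r$ points as above, and add its edges. This leaves $\lceil r/2\rceil$ paths. The bound on $\pi^*_\cS$ is inherited by subsets of $X$. There are $O(\log n)$ steps, and their values of $r$ sum to $O(n)$. Adding the crossing numbers and the running times of the steps gives the stated bounds. \qed

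\end{document}
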